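\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\K{\mathbb K}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cN{\mathcal N}\def\cS{\mathcal S}\def\cY{\mathcal Y}\def\sD{\mathscr D}
\def\rd{\mathrm d}\def\BC{\mathrm{BC}}\def\oM{\mathring M}\def\oS{\overline S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
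\DeclareMathOperator{\supp}{supp}

\title{Morse-Bott cohomology from bivariant fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a cochain complex, over any commutative Noetherian ring, to Morse-Bott flow categories that are merely topological. Smoothness and transversality are replaced by three inequalities between dimensions. The complex is functorial, and over a field it is generated by the cohomology of the critical manifolds. For smooth transverse flow categories it is an integral form of Zhou's minimal Morse-Bott complex. The same construction gives a complex generated by equivariant cohomology. We show that the inequalities cannot be dropped in the abstract setting. We do drop them for flow categories with a regular unfolding, and for the gradient flow of a Morse-Bott or real analytic function with respect to an arbitrary metric.
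\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The critical points of a functional with symmetries come in manifolds, and a cochain complex built from such a functional must take account of families of trajectories, not only of isolated ones. The flow categories of Cohen, Jones and Segal \cite{CJS} separate this algebraic problem from the analysis that produces the moduli spaces. Zhou \cite[Theorem 3.10]{Z} solved it over $\R$: to an oriented flow category he assigns, functorially, a complex generated by the cohomology of the critical manifolds. He assumes that the moduli spaces are smooth manifolds with corners and that all their iterated fiber products are transverse.

Both assumptions are costly. Gluing constructions give continuous charts more readily than smooth ones, and transversality may be incompatible with a symmetry. The purpose of this paper is to remove these assumptions, and at the same time to allow general coefficients.

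\subsection{Cohomology of topological flow categories}
Earlier constructions fall into four groups.
\begin{enumerate}
\item De Rham models. Austin and Braam \cite{AuB} require the target maps to be fibrations, and Zhou weakens this to transversality. Fukaya, Oh, Ohta and Ono \cite{FOOO} use smooth Kuranishi charts with submersive evaluation maps.
\item Geometric chains, as in \cite{Fu,BH,Lin,DME}. Here the differential is a transverse fiber product of a chain with the strata of a moduli space.
\item Cascades \cite{Bou,Fra}. When the critical manifolds are circles, Hutchings and Nelson \cite{HN} work over $\Z$ with very weak compactifications, keeping fiber product transversality as an axiom.
\item Stable homotopy types, constructed by C\^ot\'e and Kartal \cite{CK} and by Bonciocat \cite{Bon} for smooth transverse flow categories. See \cite{HO} for the functorial theory with discrete objects.
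\end{enumerate}
So integer coefficients are already available in the smooth transverse case. For isolated critical points, where fiber products are Cartesian products, topological moduli spaces are known to suffice \cite{Pa,AbB}. We know of no earlier construction that allows critical manifolds of positive dimension and does without transverse fiber products of smooth manifolds or charts.

Fix a commutative Noetherian ring $R$. A \emph{topological flow category} has topological manifolds $C_i$, $i\in\Z$, of dimensions $c_i$, each with a grading $d_i\in\Z$ and a rank one local system $o_i$. Its morphism spaces $M_{ij}$, $i<j$, are locally compact, with continuous source, target and composition maps, and the target maps are proper. Put $m_{ij}=c_j+d_j-d_i-1$. Let $\partial M_{ij}$ and $\partial^2M_{ij}$ be the sets of morphisms that are broken at least once and at least twice. Our hypothesis is
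\begin{equation}\label{dim}
\dim M_{ij}\le m_{ij},\qquad \dim\partial M_{ij}\le m_{ij}-1,\qquad \dim\partial^2M_{ij}\le m_{ij}-2 .
\end{equation}
An \emph{orientation} is a family of Borel-Moore classes $[M_{ij}]$ of degree $m_{ij}$ on the unbroken parts such that, away from $\partial^2M_{ik}$, the boundary of $[M_{ik}]$ cancels the sum of the intersection products of $[M_{ij}]$ and $[M_{jk}]$. Precise definitions are in \S\ref{ss:flow}.

\begin{main}\label{A}
Let $\cC$ be an oriented topological flow category satisfying \eqref{dim}.
\begin{enumerate}
\item There is a filtered complex $\BC(\cC;R)$ whose $i$th graded piece computes $H^{*-d_i}(C_i;o_i)$. It is well defined up to a filtered homotopy equivalence, which is itself canonical up to homotopy.
\item If the modules $H^*(C_i;o_i)$ are projective, for instance if $R$ is a field, then $\BC(\cC;R)$ has a minimal model on $\varinjlim_{q\to-\infty}\prod_{i\ge q}H^{*-d_i}(C_i;o_i)$. This model is unique up to a unipotent triangular isomorphism. If $R$ is a principal ideal domain and the modules are finitely generated, there is a free model with the least possible number of generators for each $C_i$.
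\item Flow morphisms induce cochain maps. Flow homotopies induce cochain homotopies, including those that compare a flow morphism with the composite of two others. No transversality is needed for these statements either.
\end{enumerate}
\end{main}

The next theorem shows that Theorem \ref{A} contains Zhou's theorem, with the same complex.

\begin{main}\label{B}
An oriented flow category in the sense of \cite{Z} satisfies the hypotheses of Theorem \ref{A} over $\Z$. For any of his defining data, Zhou's complex is a minimal model of $\BC(\cC;\R)$, and it is filtered homotopy equivalent to the real extension of a free model of $\BC(\cC;\Z)$. If the groups $H^*(C_i;\Z)$ are torsion free, a unipotent triangular change of basis makes his differential integral.
\end{main}

Without transversality one cannot pull back and push forward forms or chains. We use instead operators that are defined, naturally, after \emph{every} base change. Such operators compose strictly. Their cohomology is the bivariant theory of Fulton and MacPherson \cite{FM}, which vanishes above the dimension of the moduli space, so obstruction theory produces a twisting cochain \cite{Br}. The induction is modeled on the representing chain systems of Barraud and Cornea \cite{BC} and on Pardon's use of fundamental classes \cite{Pa}.

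\subsection{Equivariant theories}
The equivariant complex of \cite[\S7]{Z} is a homotopy limit over approximations of $BG$. Our method does not need the object spaces to be manifolds, so it applies to the Borel construction itself.

\begin{main}\label{C}
Let a compact Lie group $G$ act on a flow category as in Theorem \ref{A}, preserving the orientation. Then there is a filtered complex, canonical up to filtered quasi-isomorphism, whose $i$th graded piece computes $H_G^{*-d_i}(C_i;o_i)$. Over a field it has a minimal model generated by these groups.
\end{main}

\subsection{Removing the dimension condition}
One would like to discard \eqref{dim} as well. This is impossible in general, but it can be done in two natural situations. An \emph{unfolding} of $\cC$ is a family of flow categories over a contractible space, with $\cC$ as one fiber, whose total space is oriented and satisfies \eqref{dim} or its homological substitute. It plays the role of a universal moduli space.

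\begin{main}\label{D}
\
\begin{enumerate}
\item There is an oriented topological flow category that violates only the middle inequality in \eqref{dim}, by one, and that deforms through unfoldings to two smooth transverse flow categories with different cohomology.
\item An unfolding of $\cC$ determines a complex whose differential is carried by the morphism spaces of $\cC$, with no hypothesis on $\cC$. It is filtered quasi-isomorphic to the complex of every fiber that satisfies \eqref{dim}.
\item Let $f$ be a Morse-Bott or real analytic function on a closed manifold $X$, and let $g$ be any metric. There is a complex whose differential is carried by the spaces of broken trajectories of $(f,g)$ and whose cohomology is $H^*(X;R)$. If $f$ is Morse-Bott and \eqref{dim} holds, it is the complex of Theorem \ref{A}.
\end{enumerate}
Parts (2) and (3) also hold equivariantly.
\end{main}

In the setting of (3), the existence of some differential on the sum of the local contributions is classical \cite{Fz}. Kirwan and Nanda \cite{KN} recently built explicit finite complexes for analytic functions, without transversality, from isolating blocks and flow segments of bounded duration. The point of (3) is that the differential lives on the flow category and extends the construction of Theorem \ref{A}. The equivariant statement requires no change of $(f,g)$; compare \cite{BHN}. We do not construct unfoldings for Floer equations or treat local Kuranishi charts, so the polyfold program of \cite[\S9]{Z} is not settled here.

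\subsection{Organization of the paper}
In \S\ref{s:biv} we build the chain model and define flow categories. Theorem \ref{A} is proved in \S\ref{s:cx}, Theorem \ref{B} in \S\ref{s:smooth}, and Theorem \ref{C} in \S\ref{s:equi}. Gradient flows are treated in \S\ref{s:grad} and unfoldings in \S\ref{s:unf}. The appendix contains the analysis used in \S\ref{s:smooth}.

\section{Chains From Bivariant Theory}\label{s:biv}
A \emph{space} is second countable, locally compact and Hausdorff. Dimension means covering dimension, and only the empty space has negative dimension. Sheaves are sheaves of $R$-modules. We use proper base change, Verdier duality on manifolds, and homotopy invariance of sheaf cohomology, as in \cite{Iv,KS}.

\subsection{Bivariant groups}
Let $C,C'$ be spaces carrying bounded below complexes of sheaves $L,L'$. A \emph{correspondence} from $C$ to $C'$ is a space $Z$ with a continuous map $s:Z\to C$ and a proper map $t:Z\to C'$. For $U\subset Z$ locally closed, put
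\[
T^n(U):=\Hom_{\mathbf D(C')}\big(Rt_!(s^{-1}L|_U),\,L'[n]\big).
\]
For constant coefficients and $U$ closed, these are the groups of \cite{FM}. For composable correspondences, base change gives a product
\begin{equation}\label{prod}
T^b(U_2)\otimes T^a(U_1)\to T^{a+b}(U_1\times_{C'}U_2),\qquad y\cdot x=y\circ Rt_!s^{-1}(x).
\end{equation}

\begin{lemma}\label{l:dim}
Let $C'$ be a topological $c'$-manifold, and let $L=o[-d]$ and $L'=o'[-d']$ with $o,o'$ locally free of rank one. Put $q=c'+d'-d-n$ and $\ell=s^{-1}o^\vee\otimes t^{-1}(o'\otimes\mathrm{or}_{C'})$. Then $T^n(U)=H^{BM}_q(U;\ell)$, and this group vanishes if $q>\dim U$.
\end{lemma}
\begin{proof}
The dualizing complex of $C'$ is $\mathrm{or}_{C'}[c']$. Hence $T^n(U)=\Hom_{\mathbf D(R)}(R\Gamma_c(U;\ell^\vee),R[-q])$. The first argument has no cohomology above degree $\dim U$.
\end{proof}

\subsection{A strictly associative chain model}\label{ss:model}
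The category of spaces over $C$ is essentially small. A \emph{big sheaf} on $C$ is a contravariant functor $F$ from this category to $R$-modules whose restriction $F|_Y$ to the open subsets of each $Y\to C$ is a sheaf \cite[Expos\'e IV]{SGA}. Big sheaves form a Grothendieck category, and a sequence of them is exact if and only if it is exact on every $Y$. The functor $F\mapsto F|_C$ has the exact left adjoint $\epsilon^*$ given by $(\epsilon^*A)(g:Y\to C)=\Gamma(Y,g^{-1}A)$. Restriction to spaces over $Y$ also has an exact left adjoint.

Suppose that $F$ is injective. Then its restriction to spaces over $Y$ is injective, and so is the sheaf $F|_Y$. Moreover $F(Y)\to F(Y')$ is onto for every closed $Y'\subset Y$, since the free big sheaf on $Y'$ is a subsheaf of the free big sheaf on $Y$.

Choose bounded below injective resolutions $F$ of $\epsilon^*L$ and $F'$ of $\epsilon^*L'$. For a correspondence $Z$, define
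\[
(\Phi_ZF)(Y):=F(Z\times_{C'}Y)\quad\text{for }Y\to C',\qquad E(Z):=\Hom^\bullet(\Phi_ZF,F').
\]
An element $\alpha\in E(Z)$ is a family of operators $\alpha_Y:F(Z\times_{C'}Y)\to F'(Y)$, natural in $Y$. We write $\rd$ for the differential. The following operations are strictly compatible with each other.
\begin{itemize}
\item A map $Z\to Z'$ of correspondences induces a cochain map $E(Z)\to E(Z')$.
\item There is an associative product $E(Z_2)\otimes E(Z_1)\to E(Z_1\times_{C'}Z_2)$, given by $\beta\alpha=\beta\circ\Phi_{Z_2}\alpha$. It satisfies the Leibniz rule.
\item $\alpha$ acts on global sections by $\alpha_{C'}\circ s^*:F(C)\to F'(C')$. By naturality, products act by composition.
\item Suppose that $C$, $C'$, $Z$, $s$ and $t$ lie over a space $P$. For any map $P'\to P$, restricting $\alpha$ to spaces over $C'\times_PP'$ gives a \emph{base change} map $E(Z)\to E(Z\times_PP')$.
\end{itemize}

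\begin{lemma}\label{l:E}
If $Z'\subset Z$ is closed, then $E(Z')\to E(Z)$ is injective and $H^n(E(Z)/E(Z'))=T^n(Z\setminus Z')$. The product on $E$ induces \eqref{prod}.
\end{lemma}
\begin{proof}
The map $\Phi_ZF\to\Phi_{Z'}F$ is onto. Let $\Phi_{Z,Z'}F$ be its kernel. Since $F'$ consists of injectives, $E(Z')$ injects into $E(Z)$ with quotient $\Hom^\bullet(\Phi_{Z,Z'}F,F')$.

For $Y\to C'$, the complex $(\Phi_ZF)|_Y$ is the direct image of an injective resolution of the pullback of $L$ to $Z\times_{C'}Y$, and similarly for $Z'$. As $t$ is proper, $A:=(\Phi_{Z,Z'}F)|_{C'}$ represents $Rt_!(s^{-1}L|_{Z\setminus Z'})$. By proper base change, the counit $\epsilon^*A\to\Phi_{Z,Z'}F$ is a quasi-isomorphism. Therefore the quotient is quasi-isomorphic to $\Hom^\bullet(\epsilon^*A,F')=\Hom^\bullet(A,F'|_{C'})$, which proves the first claim.

The same argument shows that a cocycle $\alpha:\Phi_{Z_1,Z_1'}F\to F'$, restricted to $Y$, represents the pullback of its class to $Y$. The terms of $(\Phi_{Z_1,Z_1'}F)|_Y$ are acyclic on every open set, being kernels of maps of flabby sheaves that are onto on sections. So $\Phi_{Z_2,Z_2'}\alpha$ represents $Rt_!s^{-1}[\alpha]$, which proves the second claim.
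\end{proof}

In particular, maps of closed pairs induce push-forward maps on $T$, and there is an exact sequence
\[
T^n(Z')\to T^n(Z)\to T^n(Z\setminus Z')\xrightarrow{\ \partial\ }T^{n+1}(Z'),\qquad\partial[\alpha]=[\rd\alpha].
\]
The inductions in \S\ref{s:cx} rest on the following step.

\begin{lemma}\label{l:step}
Let $Z^2\subset Z^1\subset Z$ be closed, with $T^{r+1}(Z^2)=0$. Let $\omega\in E^{r+1}(Z^1)$ be a cocycle and let $y\in T^r(Z\setminus Z^1)$. Suppose that $\partial y$ and $[\omega]$ have the same image in $T^{r+1}(Z^1\setminus Z^2)$. Then $y$ has a representative $\psi\in E^r(Z)$ with $\rd\psi=\omega$.
\end{lemma}
\begin{proof}
By exactness, $\partial y=[\omega]$ in $T^{r+1}(Z^1)$. So any representative $\psi'$ of $y$ satisfies $\rd\psi'-\omega=\rd\beta$ for some $\beta\in E^r(Z^1)$. Take $\psi=\psi'-\beta$.
\end{proof}

\subsection{Flow categories}\label{ss:flow}
We write $\times_j$ for a fiber product over the $j$th object space.

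\begin{definition}
A \emph{flow category} $\cC$ consists of spaces $C_i$ with bounded below complexes of sheaves $L_i$ for $i\in\Z$, correspondences $M_{ij}$ from $C_i$ to $C_j$ for $i<j$, and associative maps of correspondences $M_{ij}\times_jM_{jk}\to M_{ik}$. These maps are automatically proper. Let $\partial M_{ik}$ be the union of their images, let $\partial^2M_{ik}$ be the union of the images of the triple fiber products, and put $\oM_{ik}=M_{ik}\setminus\partial M_{ik}$. We call $\cC$ \emph{regular} if, for all $i<j$,
\[
T^{\le0}(M_{ij})=0,\qquad T^{\le1}(\partial M_{ij})=0,\qquad T^{\le2}(\partial^2M_{ij})=0 .
\]
An \emph{orientation} of $\cC$ is a family of classes $[M_{ij}]\in T^1(\oM_{ij})$ such that
\begin{equation}\label{ori}
\partial[M_{ik}]+\sum_{i<j<k}[M_{jk}]\cdot[M_{ij}]=0\quad\text{in }T^2(\partial M_{ik}\setminus\partial^2M_{ik}).
\end{equation}
\end{definition}
The products in \eqref{ori} are pushed forward by composition, which sends $\partial M_{ij}\times_jM_{jk}$ and $M_{ij}\times_j\partial M_{jk}$ into $\partial^2M_{ik}$.

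A topological flow category is the case where $C_i$ is a manifold and $L_i=o_i[-d_i]$. By Lemma \ref{l:dim} we then have $T^n=H^{BM}_{m_{ij}+1-n}$, so \eqref{dim} implies regularity. The numbers $c_i$ and $d_i$ may vary over finitely many components, in which case \eqref{dim} is read on the corresponding pieces.

\begin{remark}
These hypotheses allow tangential intersections, for which the product in \eqref{ori} carries intersection multiplicities. They also allow singularities of codimension two. If $\oM_{ij}$ is an oriented manifold outside a closed set of dimension at most $m_{ij}-2$, its fundamental class extends uniquely by the exact sequence. Likewise \eqref{ori} need only be checked outside a closed set of dimension at most $m_{ik}-2$.
\end{remark}

\section{The Morse-Bott Cochain Complex Over a Ring}\label{s:cx}
In this section we prove Theorem \ref{A}, for all oriented regular flow categories. We first construct a large complex, then establish its functoriality, and finally pass to minimal models.

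\subsection{Twisting cochains}
Choose resolutions $F_i$ of $\epsilon^*L_i$ as in \S\ref{ss:model}. A \emph{twisting cochain} is a family $\phi_{ij}\in E^1(M_{ij})$ with
\begin{equation}\label{MC}
\rd\phi_{ik}+\sum_{i<j<k}\phi_{jk}\phi_{ij}=0 .
\end{equation}
The sum lies in $E(\partial M_{ik})$, so $\phi_{ik}$ defines a class in $T^1(\oM_{ik})$, which we call its \emph{symbol}. By \eqref{MC} the symbols form an orientation. A twisting cochain defines the complex
\[
\BC:=\varinjlim_{q\to-\infty}\prod_{i\ge q}F_i(C_i),\qquad d_{\BC}:=\rd+\sum_{i<j}\phi_{ij},
\]
with products taken degreewise. The subcomplexes $\prod_{i\ge q}F_i(C_i)$ filter it, and the $i$th graded piece computes $H^*(C_i;L_i)$. \emph{Defining data} $\Theta$ for an oriented flow category are resolutions $F_i$ and a twisting cochain whose symbols are the classes $[M_{ij}]$.

\begin{theorem}\label{t:exist}
Every oriented regular flow category has defining data.
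\end{theorem}
\begin{proof}
We use induction on $k-i$. Given the shorter entries, put $\omega=-\sum_j\phi_{jk}\phi_{ij}\in E^2(\partial M_{ik})$. By \eqref{MC} and associativity, the triple products in $\rd\omega$ cancel in pairs, so $\omega$ is a cocycle. By \eqref{ori}, its class in $T^2(\partial M_{ik}\setminus\partial^2M_{ik})$ is $\partial[M_{ik}]$. Since $T^2(\partial^2M_{ik})=0$, Lemma \ref{l:step} provides $\phi_{ik}$.
\end{proof}

\begin{remark}
The grading is only a convenience. Suppose that each $M_{ij}$ is split into finitely many pieces, labeled by integers $e$ that add under composition, with $m_{ij}=c_j+e-1$ on the piece labeled $e$. Replace $C_i$ by copies indexed by $n\in\Z$, with grading $n$, and let that piece go from the $n$th copy to the $(n+e)$th. On each copy use the same resolution, regraded with its differential unchanged. The equations of this section are invariant under translation of $n$ and are solved one entry at a time. Solving them for $n=0$ and translating gives an ungraded complex.
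\end{remark}

\subsection{Flow morphisms induce cochain maps}
A \emph{bimodule} $\cY$ from $\cC$ to $\cC'$ consists of correspondences $Y_{ik}$ from $C_i$ to $C'_k$, empty for $k-i<-N$ for some $N$, together with associative, commuting actions
\[
M_{ij}\times_jY_{jk}\to Y_{ik},\qquad Y_{ij}\times_jM'_{jk}\to Y_{ik}.
\]
The images of the actions form a closed sub-bimodule $\partial\cY$. We put $\partial^2\cY=\partial\partial\cY$ and $\mathring Y=Y\setminus\partial Y$. Given defining data $\Theta,\Theta'$ with twisting cochains $\phi,\phi'$, we have a complex of matrices
\[
\cN(\cY):=\prod_{i,k}E(Y_{ik}),\qquad d_\phi\psi:=\rd\psi+\phi'\psi-(-1)^{|\psi|}\psi\phi .
\]
Each entry of $d_\phi\psi$ is a finite sum. The action on global sections is a cochain map $\cN(\cY)\to\Hom^\bullet(\BC(\cC),\BC(\cC'))$. A cocycle of degree $r$ has symbols in $T^r(\mathring Y_{ik})$.

\begin{lemma}\label{l:bimod}
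\
\begin{enumerate}
\item Let $\cY^2\subset\cY^1\subset\cY$ be closed sub-bimodules with $\partial\cY\subset\cY^1$, $\partial\cY^1\subset\cY^2$ and $T^{r+1}(Y^2_{ik})=0$. Let $\xi\in\cN^{r+1}(\cY^1)$ be a cocycle. Suppose that classes $y_{ik}\in T^r(Y_{ik}\setminus Y^1_{ik})$ satisfy the matrix equation
\[
\partial y+[M']\cdot y-(-1)^ry\cdot[M]=[\xi]\quad\text{in }T^{r+1}(Y^1\setminus Y^2).
\]
Then $d_\phi\psi=\xi$ for some $\psi\in\cN^r(\cY)$ whose entries represent $y$.
\item If $T^r(\partial Y_{ik})=0$ for all $i,k$, then every cocycle in $\cN^r(\cY)$ with zero symbols is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are proved by induction on $k-i\ge-N$.

(1) Let $\psi^{<}$ consist of the entries already chosen. Then $\xi-d_\phi\psi^<$ is a cocycle whose entries of length less than $k-i$ vanish. Its $(i,k)$ entry $\omega$ is therefore $\rd$-closed. It lies in $E(Y^1_{ik})$, and by hypothesis its class modulo $E(Y^2_{ik})$ is $\partial y_{ik}$. Lemma \ref{l:step} provides $\psi_{ik}$.

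(2) The shortest nonzero entries of a cocycle are $\rd$-closed. The map $T^r(Y_{ik})\to T^r(\mathring Y_{ik})$ is injective, so these entries have the form $\rd\lambda_{ik}$. Subtracting $d_\phi\lambda$ removes them and does not change the symbols. Each entry of the primitive is chosen only once, so the process converges.
\end{proof}

\begin{definition}
A \emph{flow morphism} $\cH:\cC\Rightarrow\cC'$ is a bimodule with $T^0(\partial H_{ik})=T^1(\partial^2H_{ik})=0$, together with classes $[H_{ik}]\in T^0(\mathring H_{ik})$ such that
\[
\partial[H]+[M']\cdot[H]-[H]\cdot[M]=0\quad\text{in }T^1(\partial H\setminus\partial^2H).
\]
\end{definition}
In the topological case, the vanishing conditions hold if $\dim\partial H_{ik}\le h_{ik}-1$ and $\dim\partial^2H_{ik}\le h_{ik}-2$, where $h_{ik}=c'_k+d'_k-d_i$.

\begin{theorem}\label{t:mor}
For a flow morphism $\cH$ and defining data $\Theta,\Theta'$, there is a cocycle $\phi^H_{\Theta,\Theta'}\in\cN^0(\cH)$ with symbols $[H_{ik}]$, unique up to a coboundary. It gives a cochain map $\BC(\cC)\to\BC(\cC')$, well defined up to homotopy.
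\end{theorem}
\begin{proof}
For existence, apply Lemma \ref{l:bimod}(1) to $\partial^2\cH\subset\partial\cH\subset\cH$ with $\xi=0$. Uniqueness follows from Lemma \ref{l:bimod}(2).
\end{proof}

\subsection{Compositions and flow homotopies}
Let $\cH:\cC\Rightarrow\cC'$, $\cH':\cC'\Rightarrow\cC''$ and $\cH'':\cC\Rightarrow\cC''$ be flow morphisms. Let $\cY$ be a bimodule from $\cC$ to $\cC''$ with maps of correspondences
\[
H''_{ik}\to Y_{ik},\qquad H_{ij}\times_jH'_{jk}\to Y_{ik}.
\]
We assume that these commute with the actions of $\cC$ and $\cC''$, and that the two resulting maps from $H_{ij}\times_jM'_{jl}\times_lH'_{lk}$ agree. Let $\cY^1$ be the union of $\partial\cY$ and the images of these maps. Let $\cY^2$ be the union of $\partial\cY^1$ and the images of $\partial H''$, $\partial H\times_jH'$ and $H\times_j\partial H'$.

\begin{definition}
Such a bimodule is a \emph{flow homotopy} if $T^0(Y^2_{ik})=0$ and there are classes $[Y_{ik}]\in T^{-1}(Y_{ik}\setminus Y^1_{ik})$ with
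\[
\partial[Y]+[M'']\cdot[Y]+[Y]\cdot[M]=[H'']-[H']\cdot[H]\quad\text{in }T^0(Y^1\setminus Y^2).
\]
\end{definition}

\begin{theorem}\label{t:hom}
A flow homotopy induces a homotopy between $\phi^{H''}$ and $\phi^{H'}\phi^H$.
\end{theorem}
\begin{proof}
The matrix $\xi=\phi^{H''}-\phi^{H'}\phi^H$ lies in $\cN^0(\cY^1)$. It is a cocycle, because the two terms $\pm\phi^{H'}\phi'\phi^H$ in $d_\phi\xi$ cancel in $E(Y^1)$. Its class modulo $\cY^2$ is $[H'']-[H']\cdot[H]$. Now apply Lemma \ref{l:bimod}(1) with $r=-1$.
\end{proof}
Homotopies between two flow morphisms are the case where $\cH'$ is the identity morphism, which we define next.

\subsection{The complex is canonical}
For an oriented regular $\cC$, put $I_{ii}=C_i$, put $I_{ik}=M_{ik}$ for $i<k$, and put $I_{ik}=\emptyset$ for $i>k$. For $i<k$ we have $\partial I_{ik}=M_{ik}$ and $\partial^2I_{ik}=\partial M_{ik}$, so regularity gives the two vanishing conditions. With $[I_{ii}]=\id_{L_i}$, the boundary relation reads $[M_{ik}]-[M_{ik}]=0$. Hence $\cI$ is a flow morphism.

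\begin{theorem}\label{t:can}
Up to homotopy, $\phi^I_{\Theta,\Theta}=\id$ and $\phi^I_{\Theta_2,\Theta_3}\phi^I_{\Theta_1,\Theta_2}=\phi^I_{\Theta_1,\Theta_3}$, and the homotopies preserve the filtration. For any flow morphism $\cH$, the maps $\phi^I$ intertwine, up to homotopy, the maps $\phi^H$ belonging to different defining data.
\end{theorem}
\begin{proof}
In each case the two sides are cocycles in $\cN^0(\cI)$ or $\cN^0(\cH)$ with the same symbols. Apply Theorem \ref{t:mor}.
\end{proof}
In particular, the spectral sequence of the filtration is independent of $\Theta$ from the first page on.

\subsection{Minimal models}
A \emph{twisted complex} $A$ consists of complexes $A_i$ and degree one maps $a_{ij}:A_i\to A_j$, $i<j$, with $\rd a+a^2=0$. Its total complex is formed in the same way as $\BC$. A matrix is \emph{triangular} if its entries vanish for $j<i$. A triangular cochain map whose diagonal entries are quasi-isomorphisms is a quasi-isomorphism, since the filtrations are complete and exhaustive. A \emph{model} of $A$ is such a map $e:Q\to A$, where $(Q,b)$ is a twisted complex and each $Q_i$ is K-projective. The latter means that $\Hom^\bullet(Q_i,-)$ preserves acyclic complexes. A model is \emph{minimal} if $Q_i=H^*(A_i)$ with zero differential and $e_{ii}$ induces the identity.

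The following is a form of the homological perturbation lemma that needs no contractions.

\begin{proposition}\label{p:min}
Any quasi-isomorphisms $e_{ii}:Q_i\to A_i$ from K-projective complexes extend to a model. Cochain maps of twisted complexes, with entries vanishing for $j-i<-N$, lift to models uniquely up to homotopy. Any two models of $A$ are triangularly homotopy equivalent, and any two minimal models are isomorphic by a unipotent triangular matrix.
\end{proposition}
\begin{proof}
We need $\Omega:=\rd b+b^2$ and $\Xi:=\rd e+ae-eb$ to vanish. For any $b$ and $e$ we have
\[
\rd\Omega=\Omega b-b\Omega,\qquad \rd\Xi=-a\Xi-\Xi b-e\Omega .
\]
Suppose that the entries of $\Omega$ and $\Xi$ of length less than $k-i$ vanish. Then $(\Omega_{ik},\Xi_{ik})$ is a cocycle in $\Hom^\bullet(Q_i,\mathrm{Cone}(e_{kk}))$, which is acyclic. Changing $(b_{ik},e_{ik})$ changes this cocycle by an arbitrary coboundary, so we can make it zero. Induction gives the model.

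Let $Q'\to A'$ be another model. Filter the complexes of matrices $Q\to Q'$ and $Q\to A'$ by $j-i\ge-N$. These filtrations are complete, and the map between the two complexes is a quasi-isomorphism on graded pieces, hence a quasi-isomorphism. This gives the lifts and their uniqueness. For the last statement, lift the identity of $A$. Between minimal models the lift has the identity on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) follows from Theorems \ref{t:exist} and \ref{t:can}, and part (3) from Theorems \ref{t:mor} and \ref{t:hom}. For (2) we apply Proposition \ref{p:min}. If the cohomology of $F_i(C_i)$ is projective, take it as $Q_i$. Over a principal ideal domain, take the sum of minimal free resolutions of the cohomology modules. If $H^n$ has rank $\beta_n$ and its torsion needs $\tau_n$ generators, then $Q_i^n$ has rank $\beta_n+\tau_n+\tau_{n+1}$. By the Smith normal form, no free complex with this cohomology is smaller.
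\end{proof}

\section{Smooth Flow Categories}\label{s:smooth}
In this section we prove Theorem \ref{B}. We first show that Zhou's complex is a model of an Austin-Braam complex of currents, which exists under his hypotheses. We then compare that complex with $\BC$.

\subsection{The de Rham construction}
We recall \cite[Definitions 2.9 and 2.15]{Z}. The $C_i$ are closed oriented manifolds, the $M_{ij}$ are compact oriented manifolds with corners, and all structure maps are smooth. Iterated fiber products are transverse on all strata. Composition maps $\bigsqcup_jM_{ij}\times_jM_{jk}$ to the boundary of $M_{ik}$, and it is a diffeomorphism outside closed null sets. Its image is compact and dense, so that boundary is our $\partial M_{ik}$. The normal bundle $N_j$ of the diagonal is oriented by $[\Delta_j][N_j]=[C_j][C_j]$, and the orientations satisfy
\begin{equation}\label{zori}
[N_j][M_{ij}\times_jM_{jk}]=(-1)^{c_jm_{ij}}[M_{ij}][M_{jk}],\qquad \partial[M_{ik}]=\sum_j(-1)^{m_{ij}}[M_{ij}\times_jM_{jk}].
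\end{equation}
The standing convention $m_{ik}=m_{ij}+m_{jk}-c_j+1$ of \cite[\S2.2]{Z} gives a grading $d_i$. We take $L_i=R[-d_i]$.

On $C_j$ put $\langle u,\gamma\rangle=(-1)^{c_j|\gamma|}\int u\wedge\gamma$. Zhou chooses a space $\mathbf H_j$ of closed forms representing $H^*(C_j;\R)$, with dual bases $\theta_a^*,\theta_a$. He also chooses Thom forms $\tau^n=\rd(\rho_n\sigma)$ of the diagonal. Here $\sigma$ is an angular form, and $\rho_n$ is an increasing function of the radius, equal to $-1$ near $0$ and supported in $[0,1/n]$. Finally he chooses forms $g_j^n$ with
\[
\rd g_j^n=\tau^n-\sum_a\pi_1^*\theta_a\wedge\pi_2^*\theta_a^*,\qquad g_j^n-g_j^m=(\rho_n-\rho_m)\sigma .
\]
For $\alpha\in\mathbf H_i$ and $\gamma\in\mathbf H_k$, the matrix coefficient of his differential \cite[Definition 3.8]{Z} is
\begin{equation}\label{zhou}
\lim_{n\to\infty}\sum_{i=i_0<\dots<i_{r+1}=k}(-1)^\star\int_{M_{i_0i_1}\times\dots\times M_{i_ri_{r+1}}}s^*\alpha\wedge(t\times s)^*g^n_{i_1}\wedge\dots\wedge(t\times s)^*g^n_{i_r}\wedge t^*\gamma,
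\end{equation}
where $\star=\sum_{l=0}^r(|\alpha|+m_{ii_l}+1)(c_{i_l}+1)$ and $m_{ii}=c_i-1$.

\subsection{An Austin-Braam complex of currents}
We write $\Omega$ for forms and $\sD$ for currents. On $C_i$ and on $M_{ij}$ we use the degree $|\omega|+d_i$ and the differential $\delta\omega=(-1)^{c_i+|\omega|}\rd\omega$, so that these sheaves resolve $\R[-d_i]$. One has $\langle\delta u,\gamma\rangle=-\langle u,\rd\gamma\rangle$. Define a push-forward $\kappa_{ij}$ from $M_{ij}$ to $C_j$ by
\[
\langle\kappa_{ij}\omega,\gamma\rangle=(-1)^{|\omega|(c_i+1)}\int_{M_{ij}}\omega\wedge t^*\gamma,
\]
and put $K_{ij}=\kappa_{ij}s^*$. These operators have degree one. Stokes' theorem gives
\begin{equation}\label{stokes}
\langle(\delta\kappa_{ik}+\kappa_{ik}\delta)\omega,\gamma\rangle=(-1)^{|\omega|c_i+1}\int_{\partial M_{ik}}\omega\wedge t^*\gamma .
\end{equation}
For a kernel $g$ on $C_j\times C_j$, define $I_g$ by $I_{\pi_1^*\theta\wedge\pi_2^*\theta'}u=\langle u,\theta\rangle\theta'$ and continuity in $g$. Checking on decomposable kernels, we find that $I_{\rd g}=-\delta I_g-I_g\delta$ when $|g|=c_j-1$, and that for smooth $g$
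\begin{equation}\label{kernel}
I_g\kappa_{ij}\omega=(-1)^{|\omega|(c_i+1)}\int_{M_{ij}}\omega\wedge(t\times\id)^*g .
\end{equation}
The Dirac current of the diagonal gives the identity operator. Put $h^n=I_{g_j^n}$ and $p(u)=\sum_a\langle u,\theta_a\rangle\theta_a^*$. Then $p-I_{\tau^n}=\delta h^n+h^n\delta$. The next lemma is proved in the appendix.

\begin{lemma}\label{l:wf}
There are soft resolutions $\Omega\subset\cS_j\subset\sD$ of $\R[-d_j]$ on $C_j$, with a notion of convergent sequence in $\cS_j(C_j)$, such that the following hold.
\begin{enumerate}
\item Forms are sequentially dense, and $\kappa_{ij}$ sends forms into $\cS_j(C_j)$.
\item The pullback to $M_{jk}$ and the operator $K_{jk}:\cS_j(C_j)\to\cS_k(C_k)$ are defined and sequentially continuous.
\item There is an operator $h$ on $\cS_j(C_j)$ such that $h^nu_n\to hu$ whenever $u_n\to u$. Moreover $p-1=\delta h+h\delta$, and $I_{\tau^n}u\to u$.
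\end{enumerate}
\end{lemma}

Let $\omega$ be a form on $M_{ij}$ and $\beta$ a form on $M_{jk}$. Put $W=M_{ij}\times_jM_{jk}$ and $b=|\omega|+c_j-m_{ij}$. We claim that
\begin{equation}\label{star}
(-1)^{b(c_j+1)}\int_{M_{jk}}s^*(\kappa_{ij}\omega)\wedge\beta=(-1)^{|\omega|c_i+m_{ij}}\int_W\omega\wedge\beta .
\end{equation}
To see this, approximate $\kappa_{ij}\omega$ by $I_{\tau^n}\kappa_{ij}\omega$ and use \eqref{kernel}. The pullbacks of the Thom forms converge to integration over the transverse preimage of the diagonal \cite[Lemma A.2]{Z}. So, by \eqref{zori},
\[
\int_{M_{ij}\times M_{jk}}\omega\wedge(t\times s)^*\tau^n\wedge\beta\longrightarrow(-1)^{(|\omega|+m_{ij})c_j}\int_W\omega\wedge\beta .
\]
The three exponents $b(c_j+1)$, $|\omega|(c_i+1)$ and $(|\omega|+m_{ij})c_j$ add up to $|\omega|c_i+m_{ij}$ modulo $2$, which proves \eqref{star}.

\begin{proposition}\label{p:AB}
The complexes $(\cS_i(C_i),\delta)$ and the operators $K_{ij}$ form a twisted complex. Zhou's complex is a minimal model of it.
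\end{proposition}
\begin{proof}
Take $\omega=s^*\alpha$ and $\beta=t^*\gamma$ in \eqref{star}. Together with \eqref{stokes} and \eqref{zori}, this gives $\delta K_{ik}+K_{ik}\delta+\sum_jK_{jk}K_{ij}=0$ on forms. By continuity the identity holds on $\cS_i(C_i)$.

Let $\iota$ be the inclusion of the spaces $\mathbf H_j$. By the perturbation lemma \cite{Cr}, $\sum_{r\ge0}pK(hK)^r\iota$ is a differential, and $\sum_{r\ge0}(hK)^r\iota$ is a cochain map to the twisted complex. This is a minimal model. By Lemma \ref{l:wf}, its matrix coefficients are the limits of $\sum_r\langle K(h^nK)^r\alpha,\gamma\rangle$. Expand these by \eqref{kernel}. For $l\ge1$, the input of $K_{i_li_{l+1}}$ has form degree $|\alpha|+c_{i_l}-m_{ii_l}-1$, and for $l=0$ it has form degree $|\alpha|$. In both cases the sign in the definition of $\kappa$ is the $l$th term of $\star$. We obtain \eqref{zhou}.
\end{proof}

\begin{proposition}\label{p:smooth}
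The flow category satisfies \eqref{dim}. There are unique integral classes $[M_{ij}]$ whose real images are represented by $\kappa_{ij}:t_!\Omega_{\oM_{ij}}\to\sD_{C_j}$, and they form an orientation.
\end{proposition}
\begin{proof}
A smooth image of a compact $m$-manifold with corners has Hausdorff dimension at most $m$, hence covering dimension at most $m$ \cite[Chapter VII]{HW}. The triple fiber products have dimension $m_{ik}-2$, so \eqref{dim} holds. Under Lemma \ref{l:dim}, $\kappa_{ij}$ corresponds to $\pm\int_{\oM_{ij}}$, which comes from a unique integral class.

The top Borel-Moore homology of a manifold is the group of sections of its orientation sheaf. So it suffices to prove \eqref{ori} over $\R$ and on a dense open subset of $\partial M_{ik}\setminus\partial^2M_{ik}$. We take a subset that avoids the corners and over which composition is a diffeomorphism. Such a subset exists, since smooth maps between manifolds of equal dimension preserve null sets.

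The class $\partial[M_{ik}]$ is represented by \eqref{stokes}. For the product, let $\mathring W=\oM_{ij}\times_j\oM_{jk}$. Pullback of forms to $\mathring W$ realizes the base change isomorphism, and $s^*:s^{-1}\cS_j\to\sD_{\oM_{jk}}$ is a quasi-isomorphism. Hence \eqref{star} says that the pullback of the class $[M_{ij}]$ to $\oM_{jk}$ is represented by the push-forward of forms from $\mathring W$, with the signs displayed there. Composing with $\kappa_{jk}$, we see that $[M_{jk}]\cdot[M_{ij}]$ is represented by the map sending $\eta$ to the current whose pairing with $\gamma$ is
\[
(-1)^{|\eta|c_i+m_{ij}}\int_{\mathring W}\eta\wedge t^*\gamma .
\]
By \eqref{zori}, the sum of these over $j$ cancels \eqref{stokes}.
\end{proof}

\subsection{Comparison}
Let $Z_{ik}$ and $Z'_{ik}$ be the images of $M_{ik}$ and $\partial M_{ik}$ in $C_i\times C_k$. Then $\dim Z'_{ik}\le m_{ik}-1$, and the composite relation $Z_{jk}\circ Z_{ij}$ lies in $Z'_{ik}$. An operator $\lambda$ between global sections of sheaves on $C_i$ and $C_k$ is \emph{supported on} a closed set $Z\subset C_i\times C_k$ if $\supp\lambda(u)\subset Z(\supp u)$ for all $u$. The operator $K_{ik}$ is supported on $Z_{ik}$. By naturality, so is the action of any element of $E(M_{ik})$.

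Fix defining data $(F_i,\phi)$ over $\R$. Let $\K$ be $\Z$ or $\R$, and let $\cA_i$ be bounded below resolutions of $\K[-d_i]$ by soft sheaves on $C_i$. The sheaves in $F_i|_{C_i}$ are also injective over $\Z$, because $\R$ is flat. So there are cochain maps $e_i:\cA_i\to F_i|_{C_i}$ lifting the inclusion $\K\subset\R$. Let $O(Z)$ be the complex of $\K$-linear operators $\cA_i(C_i)\to F_k(C_k)$ supported on $Z$.

\begin{lemma}\label{l:supp}
For closed sets $Z'\subset Z$, the complex $O(Z)/O(Z')$ computes $T^*(Z\setminus Z';\R)$.
\end{lemma}
\begin{proof}
Let $s,t$ be the projections of $Z$, and regard the fiber $Z_y$ over $y\in C_k$ as a subset of $C_i$. The stalk of $t_*s^{-1}\cA_i$ at $y$ consists of germs along $Z_y$. By softness, it is the quotient of $\cA_i(C_i)$ by the sections whose support misses $Z_y$, and the higher direct images vanish. Thus $t_*s^{-1}\cA_i$ represents $Rt_*\K[-d_i]$. It is a quotient of the constant sheaf with fiber $\cA_i(C_i)$, and an operator factors through this quotient exactly when it is supported on $Z$. Hence $O(Z)=\Hom^\bullet(t_*s^{-1}\cA_i,F_k|_{C_k})$. Restriction from $Z$ to $Z'$ is onto on stalks, and the claim follows by injectivity of the target.
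\end{proof}

\begin{proposition}\label{p:comp}
Let $a_{ik}$ be operators supported on $Z_{ik}$ that make the $\cA_i(C_i)$ into a twisted complex. Suppose that $e_ka_{ik}$ represents the image of $[M_{ik}]$ in $T^1(Z_{ik}\setminus Z'_{ik};\R)$. Then the $e_i$ are the diagonal entries of a triangular cochain map $\psi$ to $\BC(\cC;\R)$, with $\psi_{ik}$ supported on $Z_{ik}$.
\end{proposition}
\begin{proof}
By induction on $k-i$, we must solve
\[
\rd\psi_{ik}=\sum_{i<j\le k}\psi_{jk}a_{ij}-\sum_{i\le j<k}\phi_{jk}\psi_{ij}
\]
in $O(Z_{ik})$. The right side is a cocycle. Modulo $O(Z'_{ik})$ it equals $e_ka_{ik}-\phi_{ik}e_i$, and both terms represent the image of $[M_{ik}]$. Since $T^1(Z'_{ik};\R)=0$ by Lemma \ref{l:dim}, the cocycle is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first statement is Proposition \ref{p:smooth}. Apply Proposition \ref{p:comp} with $\K=\R$ to $(\cS_i,K)$. The class of $e_kK_{ik}$ can be computed on the subresolution $\Omega\subset\cS_i$. There $K_{ik}=\kappa_{ik}s^*$, so this class is the image of $[M_{ik}]$. By Proposition \ref{p:AB}, Zhou's complex is a minimal model of $\BC(\cC;\R)$.

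Next apply Proposition \ref{p:comp} with $\K=\Z$ to integral defining data. If $Q$ is a free model of $\BC(\cC;\Z)$, we obtain a triangular cochain map $Q\otimes\R\to\BC(\cC;\R)$, where the tensor product is taken for each $i$ separately. Its diagonal entries are quasi-isomorphisms, since the $C_i$ are closed manifolds. So it is a second model, and Proposition \ref{p:min} gives the remaining statements.
\end{proof}

\begin{remark}
The comparison extends to a grading preserving flow morphism $\cC\Rightarrow\cC'$ in the sense of \cite[Definition 3.18]{Z}. Put $\varepsilon_j=(-1)^{c'_j+d'_j}$ and multiply the orientation of $M'_{jk}$ by $\varepsilon_j\varepsilon_k$. Lower the grading of $\cC$ by one, and place $C_i$ at index $2i$ and $C'_j$ at index $2(j+N)+1$. The result is an oriented flow category in the sense of \cite{Z}. By \eqref{zhou}, the off-diagonal block of its differential is Zhou's induced map, with $\varepsilon$ on the left and $(-1)^{\deg}$ on the right. The same sign changes turn the off-diagonal block of our twisting cochain into a cocycle in $\cN^0(\cH)$, whose symbols make $\cH$ a flow morphism in our sense. The comparison map of this category has no entries from $\cC'$ to $\cC$. Its off-diagonal block is therefore a homotopy between the two induced maps.
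\end{remark}

\section{Equivariant Theory}\label{s:equi}
Let $G$ be a compact Lie group acting on a topological flow category that satisfies \eqref{dim}. We assume that the structure maps and the $o_i$ are equivariant and that the classes $[M_{ij}]$ are invariant. Take a model of $EG$ that is a space in our sense and for which $BG$ has a basis of contractible open sets; a telescope of Stiefel manifolds will do. Write $Z_G=Z\times_GEG$. The spaces $(C_i)_G$ and $(M_{ij})_G$ form a flow category $\cC_G$ over $BG$.

\begin{lemma}\label{l:borel}
Let $U\subset M_{ij}$ be invariant and locally closed, with $T^{<r}(U)=0$. Then $T^{<r}(U_G)=0$, and restriction to a fiber identifies $T^r(U_G)$ with $T^r(U)^G$.
\end{lemma}
\begin{proof}
Let $\pi:(C_j)_G\to BG$ be the projection, and let $\mathcal T=R\pi_*R\mathcal Hom(Rt_!(s^{-1}L_i|_{U_G}),L_j)$. Then $T^n(U_G)=H^n(BG;\mathcal T)$. Put $A=Rt_!(s^{-1}L_i|_U)$. Let $V\subset BG$ be a contractible open set over which $EG$ is trivial, and let $\mathrm{pr}:C_j\times V\to C_j$ be the projection. Base change, adjunction and homotopy invariance give
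\[
H^n(V;\mathcal T)=\Hom(A,R\mathrm{pr}_*\mathrm{pr}^{-1}L_j[n])=\Hom(A,L_j[n])=T^n(U),
\]
and this isomorphism is restriction to a fiber. So the cohomology sheaves of $\mathcal T$ are local systems with stalks $T^n(U)$, with monodromy given by the action of $\pi_0G$. The lemma follows from the hypercohomology spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{l:borel}, $\cC_G$ is regular. By \eqref{dim}, $T^{<1}(\oM_{ij})=0$ and $T^{<2}(\partial M_{ik}\setminus\partial^2M_{ik})=0$. The first vanishing shows that each $[M_{ij}]$ lifts uniquely to $\cC_G$. The second shows that \eqref{ori} can be checked on a fiber, where it holds. So $\cC_G$ is oriented, and \S\ref{s:cx} gives the complex and its minimal model.

For a second model $EG'$, use $EG\times EG'$ as a third. Base change along either projection carries defining data to defining data, because the lifted classes are unique. The pullback on global sections is a cochain map and is a quasi-isomorphism on each graded piece. Together with Theorem \ref{t:can}, this gives independence of the model.
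\end{proof}

\section{Basic Example: Gradient Flows of Arbitrary Metrics}\label{s:grad}
In this section we prove Theorem \ref{D}(3). The proof uses neither transversality nor gluing.

Let $f$ be a smooth function on a closed Riemannian manifold $X$, with finitely many critical values $v_1<\dots<v_n$. Assume the {\L}ojasiewicz inequality
\[
|\nabla f|\ge c\min_i|f-v_i|^\theta\quad\text{for some }c>0,\ 0<\theta<1 .
\]
This condition is independent of the metric. It holds for Morse-Bott functions, with $\theta=1/2$, and for real analytic functions. Let $C_i$ be the set of critical points with value $v_i$.

A \emph{broken trajectory} is a continuous path $\gamma:[a,b]\to X$ with $f(\gamma(r))=r$ that satisfies $\gamma'=\nabla f/|\nabla f|^2$ wherever $\gamma(r)$ is not critical. The inequality bounds $|\gamma'|$ by a fixed integrable function. So broken trajectories, extended by constants to $[v_1,v_n]$, form a compact set in the uniform topology. Let $M_{ij}$ consist of those from $C_i$ to $C_j$. Let $\oS_j$ consist of those that start anywhere and end at $C_j$, and let $S_j\subset\oS_j$ be the open set of those that meet no $C_l$ with $l<j$.

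Let $X_j=\bigcup_{l\le j}s(\oS_l)$, which is closed, and note that $X_n=X$. The map $s:(\oS_j,\oS_j\setminus S_j)\to(X_j,X_{j-1})$ of compact pairs is bijective on the complements. It therefore identifies $S_j$ with the stable set of $C_j$. Put
\[
L_j:=Rt_!R_{S_j}.
\]
If $f$ is Morse-Bott, then $t:S_j\to C_j$ is a bundle with fiber $\R^{d_j}$, where $d_j$ is the index \cite{AuB}. In that case $L_j=o_j[-d_j]$, where $o_j$ is the orientation system of the negative bundle. In all cases $(C_i,L_i,M_{ij})$ is a flow category. Each $\oS_j$ is a correspondence from $(X,R)$ to $(C_j,L_j)$, and the identity of $L_j$ is a class $[S_j]\in T^0(S_j)$.

\begin{theorem}\label{t:grad}
This flow category has a twisting cochain for which $\BC$ is filtered quasi-isomorphic to the cochain complex of $X$. Its symbols are the unique classes satisfying
\begin{equation}\label{sym}
\partial[S_k]+[M_{jk}]\cdot[S_j]=0\quad\text{in }T^1(S_j\times_j\oM_{jk}).
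\end{equation}
If a compact Lie group $G$ preserves $f$ and the metric, the same holds for the Borel constructions, and the cohomology is $H_G^*(X;R)$.
\end{theorem}
\begin{proof}
By induction on $k$, we construct $\phi_{jk}\in E^1(M_{jk})$ satisfying \eqref{MC} and representatives $\psi_k\in E^0(\oS_k)$ of $[S_k]$ satisfying
\begin{equation}\label{psi}
\rd\psi_k+\sum_{j<k}\phi_{jk}\psi_j=0 .
\end{equation}
Assume that this has been done for smaller indices. Let $B_i\subset\oS_k$ be the closed set of trajectories that meet $C_1\cup\dots\cup C_i$, so that $B_{k-1}=\oS_k\setminus S_k$. Give $V=\bigoplus_{j<k}E(M_{jk})$ the differential
\[
(d_V\beta)_i=\rd\beta_i-(-1)^{|\beta|}\sum_{i<j<k}\beta_j\phi_{ij}.
\]
By the induction hypothesis, $d_V^2=0$ and $\mu(\beta)=\sum_j\beta_j\psi_j$ is a cochain map $V\to E(B_{k-1})$.

We claim that $\mu$ is a quasi-isomorphism. It sends the subcomplex $\bigoplus_{j\le i}E(M_{jk})$ into $E(B_i)$. Concatenation is a map of compact pairs from $(\oS_i,\oS_i\setminus S_i)\times_iM_{ik}$ to $(B_i,B_{i-1})$, and it is bijective on the complements. So it identifies $S_i\times_iM_{ik}$ with $B_i\setminus B_{i-1}$. On the $i$th graded piece, $\mu$ therefore induces
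\[
T^*(M_{ik})\to T^*(S_i\times_iM_{ik}),\qquad y\mapsto y\cdot[S_i].
\]
This map is bijective by \eqref{prod}, because $[S_i]$ is an isomorphism in the derived category. The claim follows.

Choose any representative $\psi'_k$ of $[S_k]$. Then $\rd\psi_k'$ is a cocycle in $E^1(B_{k-1})$. By the claim, $\rd\psi'_k=-\mu(\beta)+\rd\lambda$ for some $\beta$ with $d_V\beta=0$ and some $\lambda\in E^0(B_{k-1})$. Put $\phi_{jk}=\beta_j$ and $\psi_k=\psi_k'-\lambda$. The equation $d_V\beta=0$ is \eqref{MC}, and \eqref{psi} holds. Restricting \eqref{psi} to the open subset $S_j\times_j\oM_{jk}$ of $B_{k-1}$ gives \eqref{sym}. This relation determines the symbols, since multiplication by $[S_j]$ is bijective.

Let $F$ be the chosen resolution on $X$. By \eqref{psi}, $\psi=(\psi_j)$ is a cochain map $F(X)\to\BC$. It sends the kernel of $F(X)\to F(X_{j-1})$ into $\prod_{l\ge j}F_l(C_l)$. On graded pieces it induces the isomorphisms
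\[
H^*(X_j,X_{j-1};R)\cong H^*(\oS_j,\oS_j\setminus S_j;R)\cong H^*(C_j;L_j).
\]
Hence it is a filtered quasi-isomorphism.

In the equivariant case, replace every space by its Borel construction. The maps of pairs used above remain proper and bijective on complements, so the proof is unchanged.
\end{proof}

\begin{corollary}
If $f$ is Morse-Bott and \eqref{dim} holds, then \eqref{sym} defines an orientation. The complexes of Theorems \ref{A} and \ref{C} for this orientation compute $H^*(X;R)$ and $H_G^*(X;R)$.
\end{corollary}
\begin{proof}
The twisting cochain of Theorem \ref{t:grad} is defining data for the orientation given by its symbols. By \eqref{sym}, the equivariant symbols restrict to the nonequivariant ones. Apply Theorem \ref{t:can}.
\end{proof}
Where $\oM_{jk}$ is a manifold and $\oS_k$ is a manifold with boundary along $S_j\times_j\oM_{jk}$, as for the flows of \cite{Bon}, relation \eqref{sym} is the usual rule that orients $\oM_{jk}$ by means of the boundary of a stable manifold.

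\section{Transversality by Unfoldings}\label{s:unf}
In this section we prove the first two parts of Theorem \ref{D}. Let $P$ be a contractible space with base point $0$. A flow category $\widetilde\cC$ \emph{over} $P$ has object spaces $C_i\times P$ and coefficients pulled back from $C_i$, and each of its morphisms has source and target over the same point of $P$. For $p\in P$ it has a fiber $\cC^p$. It is an \emph{unfolding} of $\cC^0$ if it is regular and oriented. The fibers are not assumed to be regular.

\begin{theorem}\label{t:unf}
Defining data for an unfolding induce a twisting cochain on every fiber $\cC^p$. The resulting complex is independent of the defining data up to filtered homotopy equivalence, and restriction $\BC(\widetilde\cC)\to\BC(\cC^p)$ is a filtered quasi-isomorphism. If $\cC^p$ is regular, then $\BC(\cC^p)$ is its complex from \S\ref{s:cx}, for the orientation obtained by base change.

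Suppose that $G$ acts on $\widetilde\cC$ as in \S\ref{s:equi}, compatibly with actions on the $C_i$ and on $P$, and that it fixes $0$. Then $\cC^0_G$ inherits a twisting cochain, and $\BC(\widetilde\cC_G)\to\BC(\cC^0_G)$ is a filtered quasi-isomorphism.
\end{theorem}
\begin{proof}
Base change along $\{p\}\to P$ commutes with all the operations of \S\ref{ss:model}. It therefore preserves \eqref{MC}, and it preserves the maps and homotopies of Theorem \ref{t:can}. By naturality, restriction of global sections is a cochain map. It is a quasi-isomorphism on graded pieces by homotopy invariance. The symbols of the restricted twisting cochain are the base changes of the original symbols, so it is defining data for that orientation.

In the equivariant case, use base change along $BG\to P_G$. The inclusions $(C_i)_G\subset(C_i\times P)_G$ induce isomorphisms on cohomology, by the Leray spectral sequence over $BG$.
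\end{proof}

The following example shows that the choice of unfolding matters once \eqref{dim} fails.

\begin{example}\label{ex}
Let $C_0$ and $C_2$ be points, let $C_1=\R/2\pi\Z$, and let $(d_0,d_1,d_2)=(0,0,1)$. Then $m_{01}=m_{12}=m_{02}=0$. For $\varepsilon\in P=(-1,1)$, let $M^\varepsilon_{01}$ consist of two oppositely oriented points with targets $\varepsilon$ and $\pi$. Let $M^\varepsilon_{12}$ consist of two oppositely oriented points with sources $0$ and $-\pi/2$. The total spaces over $P$ meet transversely in $C_1\times P$, in a single point, which lies over $\varepsilon=0$.

Take $\widetilde M_{02}$ to be either $[0,1)$ or $(-1,0]$. Its endpoint is the composite morphism, and we orient it so that \eqref{ori} holds. This gives two unfoldings $\widetilde\cC_+$ and $\widetilde\cC_-$, both satisfying \eqref{dim}. They have the same oriented fiber $\cC^0$, in which $M_{02}=\partial M_{02}$ is a point. In that fiber every inequality of \eqref{dim} holds except $\dim\partial M_{02}\le-1$.

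The fibers of $\widetilde\cC_+$ over $\varepsilon<0$, and those of $\widetilde\cC_-$ over $\varepsilon>0$, have $M_{02}=\emptyset$ and are smooth and transverse. Their real minimal complexes are generated by $H^*(C_1)$ and by classes $x,z$ for $C_0,C_2$. The opposite orientations make the components $pK_{01}\iota$ and $pK_{12}\iota$ vanish. Up to sign and an additive constant, $hK_{01}x$ is the indicator function $\chi$ of the arc $(\varepsilon,\pi)$. By Proposition \ref{p:AB}, the only remaining term of the differential is
\[
x\mapsto\pm\big(\chi(0)-\chi(-\pi/2)\big)z .
\]
This is $\pm z$ for $\varepsilon<0$ and zero for $\varepsilon>0$. So the two unfoldings give $\cC^0$ cohomology of dimension $2$ and $4$, respectively. No cohomology theory of oriented topological flow categories can both extend Zhou's and be constant along unfoldings.
\end{example}

Example \ref{ex}, Theorem \ref{t:unf} and \S\ref{s:grad} together prove Theorem \ref{D}.

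\appendix
\section{Convergence of Currents}
We prove Lemma \ref{l:wf}. Wave front conditions have been used for a similar purpose in Morse theory by Dang and Rivi\`ere \cite{DR}.

For a closed cone $\Lambda\subset T^*C\setminus0$, let $\sD_\Lambda$ be the sheaf of currents with wave front set in $\Lambda$. We use H\"ormander's notion of convergence and the following facts from \cite[\S8.2]{Ho} and \cite{BDH}.
\begin{itemize}
\item Forms are sequentially dense in $\sD_\Lambda(C)$.
\item A current can be pulled back by a smooth map whose differential annihilates no covector of its wave front set. The wave front set of the pullback lies in the pullback of that set.
\item Two currents can be multiplied if their wave front sets contain no opposite covectors. The wave front set of the product lies in the fiberwise sum of the two sets, each with zero added.
\item If $\eta$ lies in the wave front set of a proper push-forward $t_*u$, then $t^*\eta$ is zero or lies in the wave front set of $u$ at some point of the fiber.
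\end{itemize}
For fixed cones, these operations and the tensor product are jointly sequentially continuous.

\begin{proof}[Proof of Lemma \ref{l:wf}]
Let $W$ be a compact manifold with corners and $t:W\to C$ a smooth map. Let $N(W)$ be the set of nonzero covectors at points $t(w)$ whose pullback vanishes on the stratum through $w$. This is a closed cone. Let $\Lambda_j^q$ be the union of the cones $N(W)$ over the finitely many fiber products
\[
W=M_{i_0i_1}\times_{i_1}\dots\times_{i_r}M_{i_rj},\qquad q\le i_0<\dots<i_r<j .
\]
Put $\cS_j=\varinjlim_{q\to-\infty}\sD_{\Lambda_j^q}$. This sheaf is a module over the smooth functions, so it is soft. Since $C_j$ is compact, each global section lies in some $\sD_{\Lambda_j^q}$. We say that a sequence converges if it does so in one of these spaces.

To integrate over a manifold with corners, work in charts, extend the maps across the boundary, and multiply by the indicator function of the orthant. At each point, the wave front set of that function is conormal to the stratum. So $\kappa_{ij}$ sends forms to currents with wave front set in $N(M_{ij})$. This proves (1).

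For (2), let $y\in M_{jk}$, and let $\xi\in N(W)$ be a covector at $t(w)=s(y)$. By transversality, $s^*\xi$ does not vanish on the stratum through $y$. Hence for $u\in\sD_{\Lambda_j^q}(C_j)$, both $s^*u$ and its product with the indicator function are defined and depend continuously on $u$. By density they do not depend on the extensions.

If $\eta$ lies in the wave front set of $K_{jk}u$, then $t^*\eta=s^*\xi$ on the stratum through some $y$, where $\xi$ is zero or lies in some $N(W)$. In the first case $\eta\in N(M_{jk})$, and in the second $\eta\in N(W\times_jM_{jk})$. So $K_{jk}$ maps $\sD_{\Lambda_j^q}$ to $\sD_{\Lambda_k^q}$ for $q\le j$, which proves (2).

For (3), there is nothing to prove if $c_j=0$. Otherwise write $g^n_j=g+\rho_n\sigma$, where $g$ is independent of $n$ and smooth away from the diagonal. Use coordinates $x$ along the diagonal and $y$ in an orthonormal frame of its normal bundle. The coefficients of $\rho_n\sigma$, and each of their $x$-derivatives, are bounded by a constant times $|y|^{1-c_j}$, uniformly in $n$. They are supported in $|y|\le1/n$, so they tend to zero in $L^1$.

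Let $a_n$ be such a coefficient multiplied by a cutoff function. Integration by parts in $x$ gives
\[
\sup_{\xi,\eta}\,(1+|\xi|)^l\,|\widehat a_n(\xi,\eta)|\longrightarrow0\qquad\text{for every }l .
\]
The same estimate for fixed $n$ shows that the wave front set of $g$ lies in the conormal bundle $\{y=0,\ \xi=0\}$ of the diagonal. It follows that $g_j^n\to g$ among currents with wave front set in that bundle.

Put $h=I_g$. This operator does not enlarge wave front sets, and $h^nu_n\to hu$ by joint continuity. The $\tau^n$ converge to the Dirac current of the diagonal. So the identity $p-I_{\tau^n}=\delta h^n+h^n\delta$ gives both $p-1=\delta h+h\delta$ and $I_{\tau^n}u\to u$.

It remains to show that $\cS_j$ is a resolution. Represent a closed germ at a point by a global section $u$ that is closed near that point. Then $u=pu-h\delta u-\delta hu$. The term $pu$ is smooth, and $h\delta u$ is smooth near the point because $\delta u$ vanishes there. So the germ is cohomologous in $\cS_j$ to a smooth closed germ, and the Poincar\'e lemma applies.
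\end{proof}

\end{document}
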